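# A short proof of Merhav's noisy guessing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav determined the growth rate of the moments of the number of guesses needed to find a memoryless secret when every guess passes through a noisy channel. We give a short, self-contained proof. One first-order optimality condition yields both the converse and the equality of his two formulas for the exponent. The proof uses no method of types, no minimax theorem and no asymptotic estimates. It removes his assumption on the channel and gives explicit bounds at every block length. For a noiseless channel, the lower bound is exactly Arıkan's inequality.

## 1. The problem and previous results

Let $\mathcal X,\mathcal Y$ be finite sets, $P$ a distribution on $\mathcal Y$ with support $S$, and $W(y|x)$ a channel. A superscript $n$ on a distribution or channel denotes its $n$-fold product. For a distribution $V$ on $\mathcal X$, write $(V\otimes W)(x,y)=V(x)W(y|x)$, and let $VW$ be its output marginal. Entropy $H$ and relative entropy $D$ are in nats.

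Alice draws a secret $\mathbf Y\sim P^n$. Bob's strategy is a possibly random sequence of guesses $\mathbf X_1,\mathbf X_2,\ldots\in\mathcal X^n$. Each guess passes through $W^n$ with fresh noise, producing $\mathbf Y_1,\mathbf Y_2,\ldots$. The guesses and the noise are independent of the secret. The number of guesses is
$$G=\inf\{k\ge1:\mathbf Y_k=\mathbf Y\},$$
with $G=\infty$ if no guess succeeds. For $\rho\ge0$, let $\mathcal E^-(\rho)$ and $\mathcal E^+(\rho)$ be the infima, over sequences of strategies, of the lower and upper limits of $\frac1n\ln\mathbb E[G^\rho]$.

Define
$$\Gamma(Q)=\inf_{J:\,J_Y=Q}D(J\,\|\,J_X\otimes W),$$
$$E(\rho)=\sup_Q\big\{\rho[H(Q)+\Gamma(Q)]-D(Q\|P)\big\},$$
$$F=\inf_V\sum_{y\in S}\frac{P(y)}{(VW)(y)^\rho}.$$
Here $J$ ranges over distributions on $\mathcal X\times\mathcal Y$, with marginals $J_X,J_Y$. The distribution $Q$ ranges over those with $D(Q\|P)<\infty$, that is, over distributions on $S$.

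**Merhav's theorem** [8, Theorem 1]. *If $\max_{x,y}W(y|x)<1$, then for every $\rho\ge0$,*
$$\mathcal E^-(\rho)=\mathcal E^+(\rho)=E(\rho)=\ln F.\tag{1}$$

Merhav's proof has three parts.

- The converse conditions on the type of the secret. It estimates the probability that a noisy guess lands in that type class by summing over conditional types. It then bounds a product of failure probabilities, which is where the assumption on $W$ enters. He also sketches a case distinction for relaxing the assumption.
- The direct part uses a second conditional-type calculation and a lemma on geometric moments from [9].
- The identity $E(\rho)=\ln F$ is a variational calculation that uses the minimax theorem.

Cohen and Merhav [2] extended the result to guessing within a prescribed distortion, again in the framework of types. I know of no earlier proof of (1) simpler than that in [8].

The noiseless problem is due to Massey [7], and its exponent was found by Arıkan [1]. Arıkan's lower bound reads
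$$\mathbb E[G^\rho]\ge(1+n\ln|S|)^{-\rho}\Big(\sum_yP(y)^{1/(1+\rho)}\Big)^{n(1+\rho)}.\tag{2}$$

## 2. What is new

The main contribution is the proof in Section 3. It establishes the following stronger statement.

**Theorem.** *Identity (1) holds for every $P$, every $W$ and every $\rho\ge0$.*

*Suppose moreover that $\rho>0$ and $F<\infty$. Let $V$ attain the infimum defining $F$, and put*
$$q=VW,\qquad R(y)=\frac{P(y)\,q(y)^{-\rho}}{F}\quad(y\in S),\qquad A=\sum_{y\in S}\frac{R(y)}{q(y)}.$$
*Then the following hold.*

**(a)** *For every $n$ and every strategy,*
$$\mathbb E[G^\rho]\ge(1+n\ln A)^{-\rho}F^n.$$

**(b)** *For every $n$, independent guesses drawn from $V^n$ satisfy*
$$\mathbb E[G^\rho]\le c_\rho F^n,\qquad c_\rho=\int_0^\infty\rho t^{\rho-1}e^{1-t}\,dt<\infty.$$

**(c)** *$E(\rho)=\ln F$, and the supremum defining $E(\rho)$ is attained at $Q=R$.*

Bound (a) is, to my knowledge, new. The strategy in (b) is Merhav's [8, Section 4]. The proof uses only calculus, Jensen's inequality and the basic properties of relative entropy: nonnegativity, the chain rule, and monotonicity under taking marginals.

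## 3. Proof

Assume $\rho>0$ and $F<\infty$. The other cases are trivial and are treated in Section 3.5.

The sum defining $F$ is a continuous function from the simplex to $[0,\infty]$, so a minimizer $V$ exists. Since $F<\infty$, we have $0<q\le1$ on $S$. Hence $R$ is a distribution on $S$, and $1\le A<\infty$.

### 3.1 The optimality condition

Fix $x\in\mathcal X$. Moving $V$ towards the point mass at $x$ cannot decrease the sum defining $F$. Therefore
$$0\le\frac{d}{d\varepsilon}\bigg|_{\varepsilon=0^+}\sum_{y\in S}\frac{P(y)}{[(1-\varepsilon)q(y)+\varepsilon W(y|x)]^{\rho}}
=\rho F\Big(1-\sum_{y\in S}R(y)\frac{W(y|x)}{q(y)}\Big).$$
That is,
$$\boxed{\ \sum_{y\in S}R(y)\frac{W(y|x)}{q(y)}\le1\quad\text{for every }x\in\mathcal X.\ }\tag{3}$$

### 3.2 The converse (a)

Fix a strategy and put $s=q^n(\mathbf Y)$. Write $\mathbb E_R$ for expectation when the same strategy is used against a secret $\mathbf Y\sim R^n$. Since $P=FRq^\rho$ on $S$,
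$$\mathbb E[G^\rho]=F^n\,\mathbb E_R[(sG)^\rho].\tag{4}$$

The pair $(\mathbf X_k,\mathbf Y_k)$ is independent of the secret. So for every $k$ and every possible guess $\mathbf x=(x_1,\dots,x_n)$, inequality (3) gives
$$\mathbb E_R\Big[\frac{\mathbf 1\{\mathbf Y_k=\mathbf Y\}}{s}\,\Big|\,\mathbf X_k=\mathbf x\Big]
=\prod_{i=1}^n\sum_{y\in S}R(y)\frac{W(y|x_i)}{q(y)}\le1.$$
Average over $\mathbf X_k$ and sum over $k\le t$. Since also $\mathbb E_R[1/s]=A^n$, we obtain
$$\mathbb E_R\Big[\frac{\mathbf 1\{G\le t\}}{s}\Big]\le\min\{t,A^n\}\qquad(t\ge1).$$
Now $1/G=\int_1^\infty\mathbf 1\{G\le t\}\,t^{-2}\,dt$, including when $G=\infty$. Hence
$$\mathbb E_R\Big[\frac1{sG}\Big]\le\int_1^\infty\frac{\min\{t,A^n\}}{t^2}\,dt=1+n\ln A.$$
Jensen's inequality for the convex decreasing function $u\mapsto u^{-\rho}$ gives $\mathbb E_R[(sG)^\rho]\ge(1+n\ln A)^{-\rho}$. With (4), this proves (a).

### 3.3 The direct part (b)

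If $N\ge1$ is geometric with success probability $p\in(0,1]$, then for $t\ge0$,
$$\Pr\{pN>t\}=(1-p)^{\lfloor t/p\rfloor}\le e^{p-t}\le e^{1-t}.$$
Integrating against $\rho t^{\rho-1}dt$ gives
$$\mathbb E[N^\rho]\le c_\rho\,p^{-\rho}.\tag{5}$$

Draw the guesses independently from $V^n$. The noisy guesses are then independent with law $q^n$. Given $\mathbf Y$, the variable $G$ is therefore geometric with success probability $q^n(\mathbf Y)$. By (5),
$$\mathbb E[G^\rho]\le c_\rho\,\mathbb E\big[q^n(\mathbf Y)^{-\rho}\big]=c_\rho F^n.$$

### 3.4 The two formulas agree (c)

For every distribution $Q$ on $S$, the definition of $R$ gives
$$\rho[H(Q)+D(Q\|q)]-D(Q\|P)=\sum_{y\in S}Q(y)\ln\frac{P(y)q(y)^{-\rho}}{Q(y)}=\ln F-D(Q\|R).$$
The right side is at most $\ln F$, with equality at $Q=R$. It thus suffices to show that $\Gamma(Q)\le D(Q\|q)$ for every $Q$ on $S$, and that $\Gamma(R)\ge D(R\|q)$.

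For the first inequality, take $J(x,y)=V(x)W(y|x)Q(y)/q(y)$ on $\mathcal X\times S$. Then $J_Y=Q$, and the chain rule gives
$$\Gamma(Q)\le D(J\|J_X\otimes W)\le D(J\|V\otimes W)=D(Q\|q).$$

For the second, take any $J$ with $J_Y=R$, and put $r=J_XW$. Passing to output marginals, and then applying Jensen's inequality,
$$D(R\|q)-D(J\|J_X\otimes W)\le D(R\|q)-D(R\|r)\le\ln\sum_{y\in S}R(y)\frac{r(y)}{q(y)}\le0.$$
The last step is (3) averaged over $x\sim J_X$. This proves (c).

### 3.5 Conclusion

Parts (a) and (b) give $\ln F\le\mathcal E^-(\rho)\le\mathcal E^+(\rho)\le\ln F$. Together with (c), this is (1).

If $\rho=0$, all four quantities in (1) are zero, under the usual conventions $u^0=1$ and $0\cdot\infty=0$.

If $\rho>0$ and $F=\infty$, taking $V$ uniform shows that some $y_0\in S$ has $W(y_0|x)=0$ for all $x$. Every strategy then has $G=\infty$ with positive probability. The point mass $Q$ at $y_0$ has $\Gamma(Q)=\infty$ and $D(Q\|P)<\infty$. So all four quantities are infinite. ∎

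## 4. Complements

None of the following is needed for the theorem. We again assume $\rho>0$ and $F<\infty$.

**The universal strategy.** Merhav's direct proof also shows that one strategy, independent of $P$, $W$ and $\rho$, achieves the exponent. This follows quickly from (5).

Let $T_{\mathbf x}$ be the empirical distribution of $\mathbf x$. The strategy, taken from [9], draws guesses independently from
$$U(\mathbf x)=\frac{e^{-nH(T_{\mathbf x})}}{Z}=\frac{T_{\mathbf x}^n(\mathbf x)}{Z},$$
where $Z$ is the normalizing constant. There are at most $(n+1)^{|\mathcal X|}$ empirical distributions $T$, and each contributes at most $\sum_{\mathbf x}T^n(\mathbf x)=1$ to $Z$. Hence $Z\le(n+1)^{|\mathcal X|}$. Also
$$T_{\mathbf x}^n(\mathbf x)=e^{nD(T_{\mathbf x}\|V)}V^n(\mathbf x)\ge V^n(\mathbf x)$$
whenever $V^n(\mathbf x)>0$, so $U\ge V^n/Z$. Given $\mathbf Y$, each guess therefore succeeds with probability at least $q^n(\mathbf Y)/Z$. By (5),
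$$\mathbb E[G^\rho]\le c_\rho\,(n+1)^{\rho|\mathcal X|}F^n.$$

**Deterministic strategies.** The bound in (b) is an average over deterministic lists of guesses, so some deterministic list satisfies it.

**Feedback.** Bound (a) remains true if Bob sees each noisy output before choosing his next guess. Run his strategy forever as though every answer were "no". This leaves $G$ unchanged. Each pair $(\mathbf X_k,\mathbf Y_k)$ is then independent of the secret, and $\mathbf Y_k$ has law $W^n(\cdot|\mathbf X_k)$ given $\mathbf X_k$. Section 3.2 uses nothing else, so such feedback does not improve the exponent.

**The constant $A$.** Each term in (3) is at most 1. Hence
$$A\le\sum_{y\in S}\frac1{\max_xW(y|x)},$$
a bound that requires no optimization. For the noiseless channel, the minimizer is $q\propto P^{1/(1+\rho)}$. Then $R=q$ and $A=|S|$, and (a) is exactly Arıkan's inequality (2).

## 5. Sources of the ideas

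Bounding a guessing moment by convexity and a harmonic sum is Arıkan's idea [1]. In the noiseless problem it rests on the fact that one guess finds at most one secret. The step taken here is to replace that fact by its weighted form: if the secret $\mathbf y$ is given weight $R^n(\mathbf y)/q^n(\mathbf y)$, then one noisy guess finds expected weight at most 1.

Inequality (3) is a Kuhn–Tucker condition of a familiar kind. The same form characterizes log-optimal portfolios [3, Chapter 16] and reverse information projections; see [6], which also treats power utilities. Multiplying such conditions across coordinates goes back at least to Gallager's treatment of parallel channels [4].

Independent randomized guessing is studied in [9, 10], and estimates like (5) are standard. For integer $\rho$, Kuzuoka [5] gives the constant $\rho!$. No result from these works is assumed in the proof above.
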